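\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{A closer relative of Hadwiger's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture, that graphs with no $K_{t+1}$ minor are $t$-colourable, was recently disproved. We show that every such graph can still be coloured with $t$ colours so that each colour class induces a subgraph of maximum degree at most $(\log t)^{8+o(1)}$. The best previous bound was $t-1$. The result also holds for list colouring, where it is sharp apart from the exponent: with lists of size $t$, maximum degree $\Omega(\log t/\log\log t)$ can be forced.
\end{abstract}

\section{Introduction}

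Graphs are finite and simple, logarithms have base two, and $G|X$ is the subgraph of $G$ induced on $X$. A colouring has {\em defect} $s$ if no vertex has more than $s$ neighbours of its own colour. A graph is {\em $t$-choosable with defect $s$} if, whenever each vertex is given a list of at least $t$ colours, there is a colouring from the lists with defect $s$.

Hadwiger~\cite{hadwiger} conjectured that every graph with no $K_{t+1}$ minor has a $t$-colouring with defect zero. This is false~\cite{counter}, although $O(t)$ colours suffice~\cite{NS}, even from lists~\cite{linearlist,PW}. If we insist on $t$ colours, how small can the defect be?

Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS} obtained defect $O(t^2\log t)$, and showed that with $t-1$ colours the defect cannot be bounded at all. Their induction works equally well for lists (see~\cite{OOW}). For ordinary colouring, van den Heuvel and Wood~\cite{HW} improved the bound as follows.

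\begin{thm}\label{old}
For $t\ge1$, every graph with no $K_{t+1}$ minor has a $t$-colouring with defect $t-1$.
\end{thm}

To our knowledge no sublinear bound was known. The recent theorems with $O(t)$ colours do not directly give one, since a union of two stable sets can induce a subgraph of arbitrarily large maximum degree. Our main result is an exponential improvement.

\begin{thm}\label{main}
There is a function $s(t)=O((\log t)^8(\log\log t)^{12})$ such that, for all $t\ge1$, every graph $G$ with no $K_{t+1}$ minor is $t$-choosable with defect $s(t)$. In particular, $V(G)$ has a partition into $t$ sets, each inducing a subgraph of maximum degree at most $s(t)$.
\end{thm}

For lists, some power of $\log t$ is necessary. We show this first, adapting a construction of Steiner~\cite{steiner}, which builds on~\cite{BJW}. A {\em $K_q$ model} consists of $q$ disjoint non-empty sets of vertices, its {\em branch sets}, each inducing a connected subgraph, with an edge between every two of them.

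\begin{thm}\label{sharp}
For all sufficiently large $t$, some graph with no $K_{t+1}$ minor is not $t$-choosable with defect $\log t/(30\log\log t)$.
\end{thm}
\Proof
Let $r=\lfloor \log t/(2\log\log t)\rfloor$, so that $r^r\le t^{1/2}$. Take disjoint cliques $A,B$ with $|A|=t-\lceil t/r\rceil$ and $|B|=\lfloor t/4\rfloor$, and join each pair in $A\times B$ independently with probability $1-1/r$. With probability tending to one:
\begin{itemize}
\item every vertex in $B$ has at least $t-3t/r$ neighbours in $A$; and
\item for every choice of $\lceil t/(2r)\rceil$ disjoint subsets of $B$, each of size at most $r$, fewer than $t/2$ vertices of $A$ have a neighbour in all of these subsets.
\end{itemize}
The first follows from Chernoff's inequality, and the second fails with probability at most
\[
t^t2^t(1-r^{-r})^{t^2/(4r)}\le (2t)^t\exp(-t^{3/2}/(4r))=o(1).
\]
Fix a graph $H$ with both properties, and suppose it has a $K_{t+1}$ model. More than $t/r$ branch sets are subsets of $B$, and at most $t/(4r)$ of them have more than $r$ vertices. At least $3t/4$ branch sets are subsets of $A$, and since $|A|\le t$, at least $t/2$ of them are singletons. This contradicts the second property. So $H$ has no $K_{t+1}$ minor.

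Give the vertices of $A$ pairwise disjoint lists of size $t$, and let $S$ be a set of $\lceil 3t/r\rceil$ further colours. For each colouring $\phi$ of $A$ from its lists, take $rt+1$ copies of $B$, each joined to $A$ as in $H$. Give each vertex $v$ of these copies the list $S\cup\phi(N(v)\cap A)$, which has size at least $t$. The resulting graph is made by gluing copies of $H$ along a clique, so it has no $K_{t+1}$ minor.

Consider a colouring from these lists with defect $s\le r$, and let $\phi$ be its restriction to $A$. At most $rt$ vertices have the same colour as a neighbour in $A$, so one of the copies of $B$ made for $\phi$ is coloured from $S$. Hence $s+1\ge |B|/|S|=(1-o(1))r/12$. This proves \ref{sharp}.~\bbox

It is pointed out in~\cite{EKKOS} that the proof given there applies just as well to graphs with no subdivision of $K_{t+1}$. In contrast, \ref{main} is false for such graphs, by the example of Erd\H{o}s and Fajtlowicz~\cite{EF}. In almost every graph with $\lfloor t^2/10\rfloor$ vertices, all sets of at least $t/11$ vertices have edge density $1/2+o(1)$. Such a graph has too few vertices to contain a subdivision of $K_{t+1}$, and yet all its $t$-colourings need defect $\Omega(t)$.

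\section{Counting}

By the list version of the theorem of~\cite{EKKOS}, it suffices to prove \ref{main} for large $t$. {\em In sections 2--4, $t$ exceeds a suitable absolute constant, and $G$ denotes an arbitrary graph with no $K_{t+1}$ minor.} We need two theorems about minors. The first is due to Kostochka~\cite{kostochka} and Thomason~\cite{thomason}, and the second to Alon, Seymour and Thomas~\cite{AST}.

\begin{thm}\label{density}
There exists $C>0$ such that for $q\ge2$, every $n$-vertex graph with no $K_q$ minor has at most $Cq(\log q)^{1/2}n$ edges. In particular, $|E(G)|\le t^2|V(G)|$.
\end{thm}

\begin{thm}\label{separator}
The vertex set of an $n$-vertex graph with no $K_q$ minor has a partition $A,B,S$ with $|A|,|B|\le 2n/3$ and $|S|\le q^{3/2}n^{1/2}$, such that there are no edges between $A$ and $B$.
\end{thm}

The following is a standard consequence (compare Frederickson~\cite{fred}).

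\begin{thm}\label{divide}
Let $0<\varepsilon\le1$. Then $G$ is a union of subgraphs, each with at most $t^4/\varepsilon^2$ vertices, whose orders sum to at most $(1+\varepsilon)|V(G)|$. Consequently:
\begin{itemize}
\item we can delete at most $\varepsilon|V(G)|$ vertices so that every remaining component has at most $t^4/\varepsilon^2$ vertices;
\item if $|E(H)|\le d|V(H)|$ for every subgraph $H$ with at most $t^4$ vertices, then $|E(G)|\le 2d|V(G)|$.
\end{itemize}
\end{thm}
\Proof
Let $n=|V(G)|$, $b=t^4/\varepsilon^2$ and $a=t^2/100$. The result is trivial if $n\le b$. We show by induction that if $n\ge b/3$, the sum can be made at most $(1+\varepsilon)n-10a\sqrt n$. If $n\le b$ we use $G$ itself, since $\varepsilon\sqrt n\ge10a$. Otherwise, by \ref{separator}, $G$ is the union of two subgraphs with orders $n_1,n_2\in[n/3,n)$, where $n\le n_1+n_2\le n+a\sqrt n$. Then $\sqrt{n_1}+\sqrt{n_2}\ge1.3\sqrt n$, and induction gives a sum of at most $(1+\varepsilon)n+2a\sqrt n-13a\sqrt n$, as required.

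For the first consequence, delete the vertices that lie in more than one of the subgraphs. For the second, take $\varepsilon=1$. This proves \ref{divide}.~\bbox

For integers $k\ge1$, define
\[
\mu(k)=\lceil 12k(2+\log k)\rceil,\qquad g(k)=C_1k\log^2(2k).
\]
Here $C_1\ge1$ is an absolute constant, chosen by \ref{density} so that every $n$-vertex graph with no $K_{\mu(k)+1}$ minor has at most $g(k)n$ edges.

Let $B,P\subseteq V(G)$ be disjoint, where $G|P$ is non-null and connected. Let $Q$ be the set of {\em neighbours of $P$ in $B$}, that is, the vertices of $B$ adjacent to some vertex of $P$. We call $P$ {\em dangerous for $B$} if the graph obtained from $G|(P\cup Q)$ by making $Q$ a clique has a $K_{t+1}$ minor. For instance, a single vertex outside $B$ with at least $t$ neighbours in $B$ is dangerous for $B$. Here is another instance.

\begin{thm}\label{model}
Let $B,P$ be as above, and let $k\ge1$. If $G|P$ has a $K_{\mu(k)}$ model in which every branch set has at least $t-k$ neighbours in $B$, then $P$ is dangerous for $B$.
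\end{thm}
\Proof
We may assume that $|Q|\le t$, and so each branch set misses (has no edge to) at most $k$ vertices of $Q$. Let $Q'$ be the set of vertices of $Q$ missed by at most $\mu(k)/4$ branch sets. Then $|Q'|\ge|Q|-4k\ge t-5k$.

We choose $6k$ disjoint groups of at most $2+\log k$ branch sets each, such that the union of each group misses no vertex of $Q'$. At least $\mu(k)/2$ branch sets remain unused throughout, so each vertex of $Q'$ is always missed by at most half of the unused ones. We can therefore start a group with any unused branch set, and repeatedly add one that at least halves the number of vertices of $Q'$ still missed. After at most $1+\log k$ additions none is missed. The $6k$ unions, together with the vertices of $Q'$, give a complete minor of order at least $t+1$ when $Q$ is made a clique. This proves \ref{model}.~\bbox

The next lemma is the contraction argument of~\cite{EKKOS}, applied to connected sets.

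\begin{thm}\label{few}
For $B\subseteq V(G)$, every family of pairwise disjoint sets dangerous for $B$ has at most $t^2|B|$ members.
\end{thm}
\Proof
Start with $H=G|B$, and treat the members $P$ in turn, maintaining that every edge of $H$ is present once the earlier members have been contracted. Since $P$ is dangerous and $G$ has no $K_{t+1}$ minor, $P$ has neighbours $x,y\in B$ that are distinct and non-adjacent in $H$. Contract $P$ onto $x$, and add $xy$ to $H$. At the end $H$ is a minor of $G$, and so has at most $t^2|B|$ edges. This proves \ref{few}.~\bbox

Now we show that vertices with nearly $t$ neighbours in a small set mostly have few other neighbours.

\begin{thm}\label{sparse}
Let $k\ge1$, and let $A,B\subseteq V(G)$ be disjoint, such that every vertex in $A$ has at least $t-k$ neighbours in $B$. Then there exists $Z\subseteq A$ with $|Z|\le t^9|B|$, such that every vertex in $A\setminus Z$ has fewer than $t$ neighbours in $B$, and
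\[
\sum_{v\in A\setminus Z}|N(v)\setminus B|\le 5g(k)|V(G)\setminus B|.
\]
\end{thm}
\Proof
Let $J$ be obtained from $G\setminus B$ by deleting the edges with no end in $A$. Take a maximal family of vertex-disjoint connected subgraphs of $J$, each with at most $t^4$ vertices and with a $K_{\mu(k)+1}$ minor, and let $X$ be the union of their vertex sets. Since $V(J)\setminus A$ is stable in $J$, all but at most one of the branch sets of a complete model in $J$ meet $A$. By \ref{model}, these vertex sets are dangerous for $B$, and so $|X|\le t^6|B|$ by \ref{few}. By maximality and \ref{divide}, $J\setminus X$ has at most $2g(k)|V(J)|$ edges.

Let $Z$ consist of the vertices of $A$ that belong to $X$ or have at least $t$ neighbours in $B\cup X$. By \ref{few}, $|Z|\le|X|+t^2|B\cup X|\le t^9|B|$. Each vertex of $A\setminus Z$ has fewer than $t$ neighbours in $B$, and fewer than $k$ in $X$. Hence the sum is at most $k|A|+4g(k)|V(J)|$. This proves \ref{sparse}.~\bbox

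If $F$ is a set of non-adjacent pairs of vertices of a graph $H$, we write $H+F$ for the graph obtained by adding these pairs as edges.

\begin{thm}\label{newedges}
Let $k\ge1$, and let $A,B$ partition the vertex set of a graph $H$, where every vertex in $A$ has at least $t-k$ neighbours in $B$. If $H+F$ has no $K_{t+1}$ minor, then $|F|\le 6g(k)|A|+t^{12}|B|$.
\end{thm}
\Proof
Apply \ref{sparse} to $H+F$, obtaining $Z$. At most $t^2|B\cup Z|\le t^{12}|B|$ members of $F$ have both ends in $B\cup Z$. At most $k|A|$ join $A\setminus Z$ to $B$, since each vertex of $A\setminus Z$ has at least $t-k$ neighbours in $B$ in $H$, and fewer than $t$ in $H+F$. At most $5g(k)|A|$ remain. This proves \ref{newedges}.~\bbox

Thus, in the presence of a second and much smaller set, the factor $t^2$ in \ref{few} can be replaced by a function of $k$.

\begin{thm}\label{fewer}
Let $k\ge1$ and $B'\subseteq B\subseteq V(G)$. Every family of pairwise disjoint sets, each dangerous for $B$ and with at least $t-k$ neighbours in $B'$, has at most $7g(k)|B|+t^{12}|B'|$ members.
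\end{thm}
\Proof
While some unused member $P$ has a neighbour $b\in B\setminus B'$ onto which nothing has been contracted, contract $P$ onto $b$. Let $A$ be the set of these vertices $b$, and let $H$ be the subgraph of the resulting minor induced on $A\cup B'$. In $H$, every vertex of $A$ has at least $t-k$ neighbours in $B'$. We have used $|A|$ members, and for each unused member, all its neighbours in $B$ lie in $V(H)$. As in \ref{few}, the unused members can be contracted in turn, each adding a new edge to $H$. By \ref{newedges} there are at most $6g(k)|A|+t^{12}|B'|$ of them. This proves \ref{fewer}.~\bbox

\section{Levels}

We shall arrange the vertices in levels, and colour from the top down. A vertex will simply avoid the colours of its neighbours that are at least $w$ levels above it, where $w=O(\log t)$. Its neighbours on each nearer level will be made to use only a small part of what remains of its list. Some vertices have too little choice to cooperate, and we need each vertex to have few neighbours of that kind.

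Define
\[
w=\lceil20\log t\rceil,\quad k_0=10^6w^2,\quad m=5\mu(k_0),\quad k_1=4wm,\quad h=\lceil\log(200\,m\,g(k_1))\rceil,
\]
\[
f(k)=1000\,g(2k)\log^2(4k),\qquad D=40(h+1)^32^hf(k_1).
\]
Writing $\ell=\log t$, we have $m=O(\ell^2\log\ell)$, $k_1=O(\ell^3\log\ell)$, $2^h=O(\ell^5\log^4\ell)$ and $D=O(\ell^8\log^{12}\ell)$. In particular, $2^h\le t$ and $h<w$.

Suppose that each vertex $v$ has a non-negative integer {\em level} $\lambda(v)$. For every integer $i$, let $V_i$ be the set of vertices of level at least $i$. The {\em slack} of $v$ is
\[
\sigma(v)=t-|N(v)\cap V_{\lambda(v)+w}|.
\]
We call $v$ {\em poor} if $\sigma(v)\le k_1$, and {\em rich} otherwise. We call $v$ {\em tight} if it is poor and has at least $t-k_0$ neighbours in $V_{\lambda(v)+h}$.

\begin{thm}\label{levels}
Levels can be chosen such that the following hold for every vertex $v$, where $i=\lambda(v)$:
\begin{itemize}
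\item[\rm(L1)] if $v$ is poor, it has fewer than $t$ neighbours in $V_{i+h}$ (and so $\sigma(v)\ge1$ in every case);
\item[\rm(L2)] for $0\le j\le w$, $v$ has at most $(j+1)^22^jf(\sigma(v))$ neighbours in $V_{i-j}\setminus V_{i+w}$;
\item[\rm(L3)] $v$ has at most $D$ poor neighbours with levels in $[i-h,i+h]$;
\item[\rm(L4)] for each $j\ge i+h$, $v$ has fewer than $m$ tight neighbours of level $j$.
\end{itemize}
\end{thm}

We grow all the sets $V_i$ together, keeping a geometric bound on their sizes. Liu and Luo~\cite[Lemma 3.2]{LL} use a simpler process of this kind to obtain levels of maximum degree $O(t^4)$.

\bigskip
\Proof
Start with all levels zero. For each $j$ we also keep a set $F_j$ of non-adjacent pairs of vertices, initially empty. Neighbours always mean neighbours in $G$. At each step, take the first of (L1)--(L4) that fails for some vertex $v$. If it is one of (L1)--(L3), raise $v$ by one level. If it is (L4), let $X$ be a set of $m$ tight neighbours of $v$, all of level $j\ge\lambda(v)+h$, and proceed as follows.
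\begin{itemize}
\item[(a)] If $X$ is not a clique of $G+F_j$, add one of the missing pairs to $F_j$, call $v$ the {\em middle} of that pair, and raise $v$ to level $j-h+1$.
\item[(b)] Otherwise, raise all the vertices of $X$ to level $j+1$.
\end{itemize}
The sets $V_i$ only grow, and for each $j$, distinct pairs in $F_j$ have distinct middles.

Let $n_i=2^{-i}|V(G)|$. We claim that at all times, $|V_i|\le n_i$ for every integer $i$. This will suffice, since then the levels are bounded and the process stops. The claim holds initially, and always holds for $i\le0$. Suppose that it holds now, and that another step is about to be made. Below, the sets $V_j$ have their present values unless we say otherwise, but the steps that we count, and the sets $F_j$, include the pending step. Fix $i\ge0$. We show that each of the five kinds of step brings at most $n_i/10$ vertices into $V_{i+1}$ in total. Since $n_{i+1}=n_i/2$, the claim will follow.

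\claim{1}{Let $\mathcal P$ be a family of pairwise disjoint sets. Suppose that each member either meets $V_{i+h}$, or is dangerous for $V_{i+h}$ and has at least $t-k_1$ neighbours in $V_{i+w}$. Then $|\mathcal P|\le n_i/(20m)$.}

By \ref{fewer},
\[
|\mathcal P|\le 8g(k_1)n_{i+h}+t^{12}n_{i+w}\le \frac{n_i}{25m}+t^{-8}n_i\le\frac{n_i}{20m}.
\]
This proves (1).

\claim{2}{At most $n_i/10$ vertices are raised from level $i$ because of {\rm(L1)}.}

Each of them had, and so still has, at least $t$ neighbours in $V_{i+h}$ and at least $t-k_1$ in $V_{i+w}$. Thus (1) applies to the corresponding singletons. This proves (2).

\claim{3}{At most $n_i/10$ vertices are raised from level $i$ because of {\rm(L2)}.}

At most $n_{i+w}$ of them now lie in $B=V_{i+w}$. For integers $0\le a,j\le w$, let $A_{a,j}$ consist of those outside $B$ that, when raised, violated (L2) for this $j$ and had slack $k$ with $\lceil\log k\rceil=a$. Apply \ref{sparse} in $G|V_{i-j}$ to $A_{a,j}$ and $B$, with parameter $2^a$, obtaining $Z$.

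Let $v\in A_{a,j}\setminus Z$, raised when its slack was $k$. It then had $t-k$ neighbours in $V_{i+w}$, and it now has fewer than $t$. So the number of its neighbours now in $V_{i-j}\setminus B$ is at least
\[
(j+1)^22^jf(k)-k\ \ge\ 500(j+1)^22^j(a+1)^2g(2^a).
\]
Since $|V_{i-j}|\le2^jn_i$, it follows that
\[
|A_{a,j}|\le t^9n_{i+w}+\frac{n_i}{100(a+1)^2(j+1)^2}.
\]
Summing, the total is at most $(1+(w+1)^2t^9)n_{i+w}+n_i/25\le n_i/10$. This proves (3).

\claim{4}{At most $n_i/10$ vertices are raised from level $i$ because of {\rm(L3)}.}

At most $n_{i-h+w}\le n_i/20$ of them now lie in $V_{i-h+w}$; let $S$ be the set of the others. When $v\in S$ is raised, let it {\em charge} the pair $(u,j)$ for each poor neighbour $u$ whose level $j$ is in $[i-h,i+h]$. Each $v\in S$ makes more than $D$ charges.

Fix $(u,j)$, let $e=\max(j-i,0)$, and consider the moment just before $(u,j)$ is last charged. At that moment (L2) holds everywhere, $u$ is poor and has level $j$, and every vertex that charges $(u,j)$ has level at least $i$ and less than $j+w$. Thus $(u,j)$ is charged at most $(h+1)^22^ef(k_1)$ times. For each $j$ there are at most $n_j$ possibilities for $u$, and $2^en_j\le2^hn_i$. Hence
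\[
D|S|\le(2h+1)(h+1)^22^hf(k_1)n_i\le Dn_i/20.
\]
This proves (4).

\claim{5}{Steps of type {\rm(a)} bring at most $n_i/10$ vertices into $V_{i+1}$.}

We bound $|F_j|$ for each $j$. Let $F$ be the set of pairs in $F_j$ whose middles are not in $V_j$; then $|F_j\setminus F|\le n_j$. Let $B=V_{j+w}$, and let $A$ be the set of vertices outside $B$ that belong to pairs in $F$. Every vertex of $A$ was once tight with level $j$, so it lies in $V_j$ and has at least $t-k_1$ neighbours in $B$. By contracting each middle onto a vertex of its pair, we see that $(G|(A\cup B))+F$ is a minor of $G$. By \ref{newedges},
\[
|F_j|\le n_j+6g(k_1)n_j+t^{12}n_{j+w}\le8g(k_1)n_j.
\]
A step that adds a pair to $F_j$ can bring its middle into $V_{i+1}$ only if $j\ge i+h$. There are at most $16g(k_1)n_{i+h}\le n_i/10$ such steps. This proves (5).

\claim{6}{Steps of type {\rm(b)} bring at most $n_i/10$ vertices into $V_{i+1}$.}

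Let $X_1,\ldots,X_q$ be the sets raised from level $i$ by such steps. They are disjoint cliques of $G+F_i$, each of size $m$. Call a pair in $F_i$ {\em spoiled} if its middle lies in $X_1\cup\cdots\cup X_q$. At most $mq$ pairs are spoiled, so at least $q/2$ of the sets $X_a$ include at most $2m$ spoiled pairs. By Tur\'an's theorem, each such $X_a$ has a subset $X_a'$ of size $m/5=\mu(k_0)$ that includes no spoiled pair. Let $P_a$ consist of $X_a'$ and the middles of the pairs of $F_i$ included in $X_a'$.

The sets $P_a$ are pairwise disjoint. Each $G|P_a$ is connected, and has a $K_{\mu(k_0)}$ model with a vertex of $X_a'$ in every branch set. The vertices of $X_a'$ were once tight with level $i$, so each has at least $t-k_0$ neighbours in $V_{i+h}$ and at least $t-k_1$ in $V_{i+w}$. By \ref{model}, $P_a$ is dangerous for $V_{i+h}$ unless it meets $V_{i+h}$. Now (1) gives $q/2\le n_i/(20m)$, that is, $mq\le n_i/10$. This proves (6).

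\medskip
Statements (2)--(6) establish the claim. This proves \ref{levels}.~\bbox

\section{The proof}

It remains to share out the colours between nearby levels. Since $|V(G)|$ is unbounded, this has to be done locally. We use the rounding theorem of Beck and Fiala~\cite{BF}:

\begin{thm}\label{round}
Let $M$ be a $0/1$ matrix with at most $T$ ones in each column. For every non-negative real vector $z$ there is a non-negative integer vector $z'$ such that every entry of $Mz-Mz'$ has absolute value at most $T$.
\end{thm}

Let $\Delta=t^{22}$ and $T=\Delta^{15}$. We write $N[Y]$ for the set of vertices that are in $Y$ or have a neighbour in $Y$. The first part of the next proof is a quantitative variant of a theorem of Dvo\v{r}\'ak~\cite{dvorak} on fractional fragility.

\begin{thm}\label{cover}
If $G$ has maximum degree at most $\Delta$, there is a family $\mathcal Y$ of subsets of $V(G)$, with repetitions allowed, such that $|N[Y]|\le T$ for each $Y\in\mathcal Y$, and every vertex belongs to at least $T$ of the sets $Y$ and to at most $7T$ of the sets $N[Y]$.
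\end{thm}
\Proof
A {\em packing} is a collection of non-empty sets $Y$, each of size at most $\Delta^{13}$, such that the sets $N[Y]$ are pairwise disjoint. We first show that for all non-negative vertex weights with sum one, some packing covers weight at least $1/3$.

For each integer $j$, let $W_j$ be the set of vertices with weight in $[\Delta^{3j},\Delta^{3j+3})$. Keep either the classes with $j$ even or those with $j$ odd, so that weight at least $1/2$ is kept. Discard each kept vertex that is within distance two of a kept vertex in a higher class. Each vertex causes at most $\Delta^2$ vertices to be discarded, all lighter than it by a factor of at least $\Delta^3$. So we lose weight at most $1/\Delta$.

For each kept class, apply \ref{divide} to $G|N[W_j]$ with $\varepsilon=\Delta^{-6}$. This gives a set $S_j$ of at most $(\Delta+1)\Delta^{-6}|W_j|$ vertices such that the components of $G|(N[W_j]\setminus S_j)$ have at most $\Delta^{13}$ vertices. Discard $W_j\cap N[S_j]$. This set carries at most a fraction $(\Delta+1)^2\Delta^{-3}\le2/\Delta$ of the weight of $W_j$. For each surviving $v\in W_j$, the set $N[\{v\}]$ lies in one of these components; and survivors in different classes are at distance at least three. Hence, grouping the survivors by class and by component, we obtain a packing that covers weight at least $1/2-3/\Delta\ge1/3$.

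By the minimax theorem, there is a random packing that covers each vertex with probability at least $1/3$. Let $z_Y$ be the probability that $Y$ is one of its members. For every vertex $v$,
\[
\sum_{Y:\,v\in Y}z_Y\ge\frac13,\qquad \sum_{Y:\,v\in N[Y]}z_Y\le1.
\]
Each $Y$ occurs in $|Y|+|N[Y]|\le T$ of these sums. Apply \ref{round} to $6Tz$, and take $z'_Y$ copies of each $Y$. This proves \ref{cover}.~\bbox

\begin{thm}\label{share}
Let $G$ have maximum degree at most $\Delta$, let $0<p\le1$, and for each vertex $v$ let $M(v)$ be a finite set of colours with $p|M(v)|\ge10^6\log t$. Then there are sets $M'(v)\subseteq M(v)$ such that for every vertex $v$:
\begin{itemize}
\item $|M'(v)|\ge p|M(v)|/60$; and
\item at most $p|M(v)|$ members of $M(v)$ belong to $\bigcup_{u\in N(v)}M'(u)$.
\end{itemize}
\end{thm}
\Proof
Take $\mathcal Y$ as in \ref{cover}. Activate each colour on each member of $\mathcal Y$ independently with probability $p/(14T)$. Let $M'(v)$ consist of the colours in $M(v)$ that are active on some $Y$ containing $v$.

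Each colour in $M(v)$ belongs to $M'(v)$ with probability at least $1-e^{-p/14}\ge p/30$. It can belong to $M'(u)$ for a neighbour $u$ only if it is active on some $Y$ with $v\in N[Y]$, and that has probability at most $p/2$. Different colours behave independently. By Chernoff's inequality, the event that one of the two statements fails at $v$ has probability at most $2\exp(-p|M(v)|/240)\le t^{-1000}$.

This event is determined by the activations on the members $Y$ with $v\in N[Y]$, so it is mutually independent of all but at most $7T^2=7t^{660}$ of the other such events. The local lemma~\cite{EL} says that events of probability at most $x$, each mutually independent of all but at most $d\ge1$ others, can all be avoided if $4xd\le1$. This proves \ref{share}.~\bbox

We can now deduce \ref{main} with an explicit bound. Note that $wf(t)/t=O(\log^5t)$.

\begin{thm}\label{main2}
$G$ is $t$-choosable with defect $D+480\,wf(t)/t$.
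\end{thm}
\Proof
Let each vertex have a list of $t$ colours, and choose levels as in \ref{levels}. Delete every edge that has a poor end and whose ends have levels differing by at most $h$, and call the resulting graph $G'$. A rich vertex loses at most $D$ edges, by (L3). A poor vertex loses at most $(h+1)^22^hf(k_1)\le D$, by (L2). So it suffices to colour $G'$ with defect $480\,wf(t)/t$. From now on neighbours are taken in $G'$, but slack and the words rich, poor and tight still refer to $G$.

We colour the levels in decreasing order. A colour in the list of $v$ is {\em free} for $v$ if it has not been given to a neighbour of higher level. Every vertex will receive a free colour, so only edges within a level can be monochromatic. For each rich $v$, as soon as $V_{\lambda(v)+w}$ has been coloured, fix a set $R(v)$ of $\sigma(v)$ colours in its list that do not appear on its neighbours in $V_{\lambda(v)+w}$. We shall maintain the following.

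\claim{1}{If $v$ is rich and $\lambda(v)<i<\lambda(v)+w$, then at most $\sigma(v)/(2w)$ colours of $R(v)$ appear on the neighbours of $v$ of level $i$.}

Suppose that all levels above $i$ have been coloured, and let $u$ have level $i$. If $u$ is rich, then by (1) it has at least $\sigma(u)/2\ge k_0$ free colours. If $u$ is poor, then all its neighbours of level at least $i$ lie in $V_{i+h}$. So it has a free colour by (L1), and it has more than $k_0$ unless it is tight.

Let $U$ be the set of vertices of level $i$ that are not tight, and let $W$ be the set of rich vertices $v$ with $i-w<\lambda(v)<i$. For $u\in U$ let $M(u)$ be its set of free colours. For $v\in W$ let $M(v)=R(v)$, which has already been defined since $\lambda(v)+w>i$. All these sets have size at least $k_0$. By (L2) with $j=w$, the graph $G'|(U\cup W)$ has maximum degree at most $(w+1)^22^wf(t)\le\Delta$. Since $k_0/(4w)\ge10^6\log t$, we may apply \ref{share} to it with $p=1/(4w)$.

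Give each tight vertex of level $i$ any free colour. Following Lov\'asz~\cite{lovasz}, colour the vertices $u\in U$ from the sets $M'(u)$ with as few monochromatic edges in $G'|U$ as possible. A poor vertex has no neighbours on its own level. A rich $u\in U$ has at most $f(\sigma(u))$ of them, by (L2) with $j=0$, and $|M'(u)|\ge\sigma(u)/(480w)$. Recolouring $u$ cannot reduce the number of monochromatic edges, so $u$ has at most
\[
480\,wf(\sigma(u))/\sigma(u)\le480\,wf(t)/t
\]
neighbours of its own colour.

Finally we check (1) for level $i$. Let $v\in W$. Its neighbours in $U$ use at most $\sigma(v)/(4w)$ colours of $R(v)$. If it has any tight neighbours of level $i$, then $i>\lambda(v)+h$ by the definition of $G'$, and by (L4) there are fewer than $m=k_1/(4w)\le\sigma(v)/(4w)$ of them. Thus (1) is maintained. This proves \ref{main2}, and completes the proof of \ref{main}.~\bbox

\section{Remarks}

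By \ref{main} and \ref{sharp}, the least defect that can be guaranteed with lists of size $t$ lies between $(\log t)^{1-o(1)}$ and $(\log t)^{8+o(1)}$. We have not determined the exponent.

The proof of \ref{sharp} depends on the lists being different, and for ordinary colouring we do not know that the defect must grow at all. Is there an absolute constant $s$ such that every graph with no $K_{t+1}$ minor has a $t$-colouring with defect $s$? That would strengthen the linear bound of Norin and Steiner~\cite{NS}, since each colour class could be split into $s+1$ stable sets. By \ref{sharp}, it cannot be proved by any method that also works for lists.

Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW} proved that graphs with no $K_{t+1}$ minor have $t$-colourings in which every monochromatic component has size bounded by a function of $t$. Our proof does not bound the sizes of these components. Can that function also be taken to be polylogarithmic?

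\end{document}
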